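# Limits of multiplicative inhomogeneous random graphs: a short proof of the limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broutin, Duquesne and Wang [arXiv:2002.02769] establish the joint scaling limit of the load, the height process and the pinching times that code a critical multiplicative random graph. We give a short proof of this theorem. It takes no limit of their embedding into Galton–Watson forests and uses no invariance principle for random trees. It rests on two one-sided estimates. The first is a pathwise bound on the upward oscillations of the height. The second is a first-moment bound showing that, at most times, the height is close to a continuous functional of the load. We also correct a quantifier. The extinction condition (C4) of the original statement is printed with "there exists $\delta$", and an explicit example shows that the statement is then false. With "for all $\delta$", which is the form due to Duquesne and Le Gall, the condition is necessary and sufficient.

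## 1 Introduction

**Motivation and model.** Let $\mathtt w=(w_j)_{j\ge1}$ be a nonincreasing sequence of nonnegative weights, finitely many of them nonzero, and put $\sigma_r(\mathtt w)=\sum_j w_j^r$. In the *multiplicative graph*, vertices $i$ and $j$ are joined with probability $1-\exp(-w_iw_j/\sigma_1(\mathtt w))$, independently over pairs. Aldous [2] and Aldous & Limic [3] found the limits of the masses of its critical components. Broutin, Duquesne & Wang [8, 9] found the limits of their metric structure, by means of the following queue.

Client $j$ arrives at an exponential time $E_j$ of rate $w_j/\sigma_1(\mathtt w)$, independently of the others, and needs $w_j$ units of service. A single server always works on the most recent client still present. Set

$$Y^{\mathtt w}_t=-t+\sum_j w_j\mathbf 1_{\{E_j\le t\}},\qquad J^{\mathtt w}_t=\inf_{[0,t]}Y^{\mathtt w},\qquad \mathcal H^{\mathtt w}_t=\#\Big\{s\le t:\ Y^{\mathtt w}_{s-}<\inf_{[s,t]}Y^{\mathtt w}\Big\}.\tag{1.1}$$

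The *height* $\mathcal H^{\mathtt w}_t$ is the number of clients present at time $t$. Given $Y^{\mathtt w}$, let $(t_p,y_p)$ be the atoms, listed by increasing $t_p$, of a Poisson measure with intensity $\sigma_1(\mathtt w)^{-1}\mathbf 1_{\{0<y<Y^{\mathtt w}_t-J^{\mathtt w}_t\}}dt\,dy$. The *pinching times* are

$$\Pi_{\mathtt w}=((s_p,t_p))_p,\qquad s_p=\inf\Big\{s\le t_p:\ \inf_{[s,t_p]}(Y^{\mathtt w}-J^{\mathtt w})>y_p\Big\}.\tag{1.2}$$

It is shown in [8] that $\mathcal H^{\mathtt w}$ codes a spanning forest of the graph and that $\Pi_{\mathtt w}$ codes the remaining edges. The main theorem of [9], Theorem 2.4 there, is the joint convergence of $(Y^{\mathtt w},\mathcal H^{\mathtt w},\Pi_{\mathtt w})$ after rescaling.

**Overview of the results.** We reprove that theorem as Theorem 2.1 below. The difficulty is that the height is not a continuous functional of the load. We deal with it in three steps.

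1. *Upward oscillations.* Adding clients to the queue never makes anyone leave earlier. So the upward oscillations of the height are dominated, path by path, by those of a Markovian queue, and the extinction condition controls the latter.

2. *Typical times.* Cap the remaining service of each client at $\varepsilon$ and add up. This *truncated load* is a continuous functional of $Y^{\mathtt w}$. The expected occupation measure of the list of remaining services is bounded above by a product measure. A variance computation then shows that, at most times, the height is nearly proportional to the truncated load. Hence the heights converge in measure.

3. *Uniformity.* Functions with small upward oscillations that converge in measure to a continuous function converge locally uniformly.

**Discussion.** The proof in [9] embeds the queue in a two-coloured Markovian queue and passes to the limit in the whole embedding, time changes included. This takes the fifteen lemmas of [9, Section 5.1], the estimates of [9, Sections 3.2 and 3.4] and the Markovian limit theorems of [9, Section 5.3]. The last of these rely on invariance principles for branching processes and their height processes. We use none of this.

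From [8], the proof of Theorem 2.1 takes only the definition of the limit, which is recalled in Section 2.1. Its other inputs are classical: the martingale central limit theorem, the branching structure of the Markovian queue, and the ladder heights of a spectrally positive Lévy process.

**Organisation of the paper.** Section 2 states the results and discusses earlier work. Section 3 contains the discrete estimates and Section 4 treats the truncated load in the limit. Theorem 2.1 is proved in Section 5. Section 6 concerns the quantifier in (C4) and is not needed for Theorem 2.1. An appendix checks that the limit has infinitely many pinching times.

## 2 Main results

**Notation.** $\mathbf D$ is the Skorokhod space of real càdlàg functions on $[0,\infty)$. A finite sequence of pinching times is completed by copies of $(-1,-1)$. Statements of [8, 9] are numbered as in the arXiv version of [9].

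### 2.1 Assumptions and limit processes

Fix $\alpha\in\mathbb R$, $\beta\ge0$, $\kappa>0$ and a nonincreasing nonnegative sequence $\mathbf c=(c_j)$ with $\sigma_3(\mathbf c)<\infty$. Put $\pi=\sum_j\kappa c_j\delta_{c_j}$ and $\bar\pi(u)=\pi((u,\infty))$. We assume throughout that

$$\int^\infty\frac{d\lambda}{\psi(\lambda)}<\infty,\qquad\text{where}\quad\psi(\lambda)=\alpha\lambda+\tfrac12\beta\lambda^2+\int(e^{-\lambda r}-1+\lambda r)\,\pi(dr).\tag{2.1}$$

In particular $\beta>0$ or $\sigma_2(\mathbf c)=\infty$. Let $\varrho\ge0$ be the largest root of $\psi$.

The weights $\mathtt w_n=(w^{(n)}_j)_j$ and the constants $a_n,b_n$ satisfy

$$a_n\to\infty,\quad d_n:=\frac{b_n}{a_n}\to\infty,\quad \frac{b_n}{a_n^2}\to\beta_0<\infty,\quad w_1^{(n)}=O(a_n),\quad \kappa_n:=\frac{a_nb_n}{\sigma_1(\mathtt w_n)}\to\kappa,\tag{2.2}$$

together with the following conditions.

- **(C1)** $\alpha_n:=d_n\big(1-\sigma_2(\mathtt w_n)/\sigma_1(\mathtt w_n)\big)\to\alpha$.
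- **(C2)** $b_na_n^{-2}\,\sigma_3(\mathtt w_n)/\sigma_1(\mathtt w_n)\to\beta+\kappa\sigma_3(\mathbf c)$.
- **(C3)** $w^{(n)}_j/a_n\to c_j$ for each $j$.

Let $\mu_n$ be the mixture of the laws $\mathrm{Poisson}(w_j^{(n)})$ with coefficients $w_j^{(n)}/\sigma_1(\mathtt w_n)$. Let $Z^n$ be a Galton–Watson process with offspring law $\mu_n$, started from $\lfloor a_n\rfloor$. The extinction condition is:

- **(C4\*)** For every $\delta>0$, $\ \liminf_n\mathbf P\big(Z^n_{\lfloor\delta d_n\rfloor}=0\big)>0$.

We write (C4) for the same inequality required for *some* $\delta>0$.

**The limit.** Let $B$ be a standard Brownian motion and let $N_j$ be Poisson processes of rates $\kappa c_j$, all independent. Let $E_j$ be the first jump time of $N_j$. Set

$$X^{\mathtt b}_t=-\alpha t+\sqrt\beta B_t+\sum_jc_j(N_j(t)-\kappa c_jt),\qquad A_t=\tfrac12\kappa\beta t^2+\sum_jc_j(N_j(t)-1)_+,$$

$$Y_t=X^{\mathtt b}_t-A_t=-\alpha t-\tfrac12\kappa\beta t^2+\sqrt\beta B_t+\sum_jc_j\big(\mathbf 1_{\{E_j\le t\}}-\kappa c_jt\big).$$

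Put $J_t=\inf_{[0,t]}Y$. Define $\Pi$ from $Y$ as in (1.2), with intensity $\kappa\mathbf 1_{\{0<y<Y_t-J_t\}}dt\,dy$.

Let $X^{\mathtt r}$ be an independent copy of $X^{\mathtt b}$, and set

$$\gamma_x=\inf\{s:X^{\mathtt r}_s<-x\},\quad\theta_t=t+\gamma_{A_t},\quad\Lambda_u=\inf\{t:\theta_t>u\},\quad X_u=X^{\mathtt b}_{\Lambda_u}+X^{\mathtt r}_{u-\Lambda_u}.\tag{2.3}$$

The process $\mathcal H$ is defined by the following two facts [8, Theorems 2.5 and 2.6].

- $X$ is a spectrally positive Lévy process with Laplace exponent $\psi$. Let $H$ be its continuous height process in the sense of [10, 13]. When $\alpha<0$, $H$ is defined through the local equivalence of the law of $X$ with the law of exponent $\psi(\varrho+\cdot)$.
- There is a continuous process $\mathcal H$, which is a measurable function of $(Y,A)$, such that $\mathcal H_t=H_{\theta_t}$ for all $t<\sup\{s:\theta_s<\infty\}$. In particular $\mathcal H_0=0$.

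### 2.2 Convergence of the coding processes

Write

$$Y^n_t=a_n^{-1}Y^{\mathtt w_n}_{b_nt},\qquad J^n_t=\inf_{[0,t]}Y^n,\qquad\mathcal H^n_t=d_n^{-1}\mathcal H^{\mathtt w_n}_{b_nt},\qquad\Pi^n=b_n^{-1}\Pi_{\mathtt w_n}.$$

**Theorem 2.1.** *Assume (2.1), (2.2), (C1)–(C3) and (C4\*). Then*

$$(Y^n,\mathcal H^n,\Pi^n)\longrightarrow(Y,\mathcal H,\Pi)\quad\text{weakly.}$$

*The topologies are Skorokhod's for the first coordinate, locally uniform convergence for the second, and the product topology of $(\mathbb R^2)^{\mathbb N^*}$ for the third.*

**Proof.** See Section 5. ∎

This is [9, Theorem 2.4] with (C4\*) in place of (C4). The next result shows that the change is unavoidable, and that Theorem 2.1 covers every sequence for which the conclusion of [9, Theorem 2.4] is true. Let $\psi_n$ be the function obtained from $\psi$ by replacing $(\alpha,\beta,\kappa,c_j)$ with $(\alpha_n,0,\kappa_n,w_j^{(n)}/a_n)$.

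**Proposition 2.2.** *Assume (2.1), (2.2) and (C1)–(C3).*

*(i) If $\lim_{y\to\infty}\limsup_n\int_y^{a_n}d\lambda/\psi_n(\lambda)=0$, then (C4\*) holds.*

*(ii) There is an example in which (C4) holds and $\mathcal H^n$ does not converge to $\mathcal H$.*

*(iii) If $\mathcal H^n\to\mathcal H$ weakly, then (C4\*) holds.*

**Proof.** See Section 6. ∎

The criterion in (i) is the one checked in [9] when $\beta_0>0$ and for power-law weights, so those applications are unaffected. The Gromov–Hausdorff–Prokhorov convergence of the components is deduced in [9, Section 5.2] from the conclusion of Theorem 2.1. We do not repeat that deduction.

### 2.3 Connections with previous results

**Limits of critical graphs.** The Erdős–Rényi case is due to Addario-Berry, Broutin & Goldschmidt [1]. Bhamidi, Sen & Wang [6] treat weights in the same basin of attraction. Bhamidi, van der Hofstad & Sen [5] treat power-law weights, and the Gromov–Prokhorov limit when $\beta=0$. We know of no proof of Theorem 2.1 in its generality other than that of [9]. The queue, the limit objects and the Poisson coupling of Section 5.2 come from [8, 9]. Lemma 3.1 is a version of a result of Aldous & Limic [3].

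**Height processes.** Condition (C4\*) is that of Duquesne & Le Gall [10, Theorem 2.3.1], and the stopping times in Lemma 3.2 are adapted from their proof. Recovering a height from a law of large numbers along an ancestral line goes back to Le Gall & Le Jan [13]; see also [10, Chapter 2] and Marckert & Mokkadem [14]. Lemma 3.3 is a discrete, one-sided analogue of the formula for the invariant measure of the exploration process in [10, Chapter 1]. Measuring local time by the volume of a neighbourhood of a regenerative set is an idea of Kingman [12].

What we add is the observation that upper bounds suffice. Both estimates then apply directly to the non-Markovian queue, whatever the sign of $\alpha$.

## 3 Preliminary results on the discrete model

### 3.1 The rescaled queues

We write $x_j=w_j^{(n)}/a_n$, leaving the dependence on $n$ implicit. Put $\pi_n=\kappa_n\sum_jx_j\delta_{x_j}$ and $\bar\pi_n(u)=\pi_n((u,\infty))$. The measure $\pi_n$ has mass $b_n$, and

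$$e_n:=\int_0^\infty\bar\pi_n(u)\,du=\kappa_n\sum_jx_j^2=d_n-\alpha_n.$$

Condition (C2) reads $\kappa_n\sum_jx_j^3\to\beta+\kappa\sigma_3(\mathbf c)$. By (C3) we may choose $k_n\to\infty$ so slowly that

$$\sum_{j\le k_n}|x_j^3-c_j^3|\to0,\qquad\text{and then}\qquad x_{k_n}\to0,\qquad\kappa_n\sum_{j>k_n}x_j^3\to\beta.\tag{3.1}$$

Hence, for bounded continuous $f$,

$$\int f(r)\,r^2\pi_n(dr)\longrightarrow\beta f(0)+\int f(r)\,r^2\pi(dr).\tag{3.2}$$

Let $N^n_j$ be independent Poisson processes of rates $\kappa_nx_j$, with first jump times $E^n_j$. We realise $Y^n$ together with a Lévy process $X^n$ of exponent $\psi_n$:

$$Y^n_t=-d_nt+\sum_jx_j\mathbf 1_{\{E^n_j\le t\}},\qquad X^n_t=-d_nt+\sum_jx_jN^n_j(t).$$

Thus *$X^n-Y^n$ is nondecreasing*. In both queues the server works at speed $d_n$. We call the queue driven by $X^n$ *Markovian*, and a jump of $N^n_j$ is a client of *type* $j$.

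Say that a client is a child of the one whose service she interrupts. In the Markovian queue, clients arrive at rate $b_n$ with i.i.d. types. A client of type $j$ is served for a time $x_j/d_n$, so she has a $\mathrm{Poisson}(a_nx_j)$ number of children. This queue therefore explores independent Galton–Watson trees with offspring law $\mu_n$, in depth-first order (see [13]). New trees start at rate $a_n$ per unit decrease of $\inf X^n$.

Let $v_n(k)/a_n$ be the probability that such a tree reaches generation $k$, the root being generation $0$. Since $\mathbf P(Z^n_k=0)=(1-v_n(k)/a_n)^{\lfloor a_n\rfloor}$,

$$\liminf_n\mathbf P\big(Z^n_{\lfloor\delta d_n\rfloor}=0\big)>0\iff\limsup_nv_n(\lfloor\delta d_n\rfloor)<\infty.\tag{3.3}$$

**Lemma 3.1.** *$Y^n\to Y$ weakly in $\mathbf D$.*

**Proof.** We have $Y^n_t=-\alpha_nt+\sum_j(M_j-D_j)(t)$, where

$$M_j(t)=x_j\big(\mathbf 1_{\{E^n_j\le t\}}-\kappa_nx_j(t\wedge E^n_j)\big),\qquad D_j(t)=\kappa_nx_j^2(t-E^n_j)_+.$$

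The $M_j$ are independent martingales with brackets $\kappa_nx_j^3(t\wedge E^n_j)$, and $\mathbf E D_j(t)\le\frac12\kappa_n^2x_j^3t^2$. By Doob's inequality, for any set of indices $I$ and $s_I=\sum_{j\in I}x_j^3$,

$$\mathbf E\sup_{[0,T]}\Big|\sum_{j\in I}(M_j-D_j)\Big|\le2\sqrt{\kappa_nTs_I}+\tfrac12\kappa_n^2T^2s_I.\tag{3.4}$$

The same bound holds for the series defining $Y$. Fix $k$ and split the sum into three independent parts.

The sum over $j\le k$ converges in $\mathbf D$ to the corresponding part of $Y$, by (C3).

For $j>k_n$, the rates $\kappa_nx_j$ tend to $0$ uniformly. By (3.1), the martingale $\sum_{j>k_n}M_j$ has vanishing jumps and its bracket at time $t$ tends to $\beta t$ in $L^1$. It therefore converges to $\sqrt\beta B$ [11, Theorem 7.1.4]. The sum $\sum_{j>k_n}D_j(t)$ has mean tending to $\frac12\kappa\beta t^2$ and variance at most $\kappa_n^3t^3\sum_{j>k_n}x_j^5\to0$. Being monotone in $t$, it converges locally uniformly in probability.

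For $I=\{k<j\le k_n\}$ we have $s_I\to\sum_{j>k}c_j^3$. By (3.4) this part is negligible as $n\to\infty$ and then $k\to\infty$. We conclude by [7, Theorem 3.2]. ∎

### 3.2 Upward oscillations of the height

Set

$$\omega^+_n(T,\delta)=\sup\big\{\mathcal H^n_t-\mathcal H^n_s:\ 0\le s\le t\le T,\ t-s\le\delta\big\}.$$

**Lemma 3.2.** *Assume (C4\*). For all $T,\varepsilon>0$,*

$$\lim_{\delta\to0}\limsup_n\mathbf P\big(\omega_n^+(T,\delta)>3\varepsilon\big)=0.$$

*Consequently the variables $\sup_{[0,T]}\mathcal H^n$ are tight.*

**Proof.** Let $Q(s,t)$ be the number of $u\in(s,t]$ such that $X^n_{u-}<\inf_{[u,t]}X^n$. Because $X^n-Y^n$ is nondecreasing, this inequality holds whenever $Y^n_{u-}<\inf_{[u,t]}Y^n$. Also, a client who arrived by time $s$ and is present at time $t$ was present at time $s$. Hence

$$d_n(\mathcal H^n_t-\mathcal H^n_s)\le Q(s,t).\tag{3.5}$$

Let $k=\lceil\varepsilon d_n\rceil$, $\tau_0=0$ and $\tau_{i+1}=\inf\{t>\tau_i:Q(\tau_i,t)=k\}$. Put $q_n(\delta)=\mathbf P(\tau_1\le\delta)$. At time $\tau_1$ the Markovian queue is exploring a tree that reaches generation $k-1$. So for every $z>0$,

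$$q_n(\delta)\le z\,v_n(k-1)+\mathbf P\Big(\inf_{[0,\delta]}X^n\le-z\Big).$$

The sequence $v_n(k-1)$ is bounded, by (C4\*) and (3.3). The martingale $X^n_t+\alpha_nt$ has variance $t\int r^2\pi_n(dr)$, so the last probability tends to $0$ with $\delta$, uniformly in $n$. Letting $n\to\infty$, $\delta\to0$ and $z\to0$ in turn gives

$$\lim_{\delta\to0}\limsup_nq_n(\delta)=0.\tag{3.6}$$

Choose $\delta_0$ with $q_n(\delta_0)\le\frac12$ for large $n$. At most $1+T/\delta_0$ indices $i$ satisfy both $\tau_i\le T$ and $\tau_{i+1}-\tau_i>\delta_0$. The strong Markov property thus gives $\frac12\sum_i\mathbf P(\tau_i\le T)\le1+T/\delta_0$, and then

$$\mathbf P\big(\exists i:\ \tau_i\le T,\ \tau_{i+1}-\tau_i\le\delta\big)\le2(1+T/\delta_0)\,q_n(\delta).$$

Off this event, every $[s,t]\subset[0,T]$ of length at most $\delta$ lies in some $[\tau_i,\tau_{i+2})$. If $t\le\tau_{i+1}$, then $Q(s,t)\le k$. Otherwise $Q(s,t)\le Q(\tau_i,\tau_{i+1})+Q(\tau_{i+1},t)\le2k$. Since $2k\le3\varepsilon d_n$ for large $n$, the first claim follows from (3.5) and (3.6).

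The second claim follows from $\sup_{[0,T]}\mathcal H^n\le(1+T/\delta)\,\omega_n^+(T,\delta)$. ∎

**Remark 3.1.** Condition (C4\*) enters the proof of Theorem 2.1 only through (3.6). This limit is also immediate if the rescaled height processes of the Markovian queues converge to $H$, which is the hypothesis used in the introduction of [9].

### 3.3 The truncated load

For a bounded nonempty set $K\subset\mathbb R$ and $\varepsilon>0$, let

$$\Gamma_\varepsilon(K)=\mathrm{Leb}\big(K+(0,\varepsilon)\big)-\varepsilon=\mathrm{Leb}(\overline K)+\sum_G\big(|G|\wedge\varepsilon\big),\tag{3.7}$$

where $G$ ranges over the bounded components of $\mathbb R\setminus\overline K$. For $y\in\mathbf D$, let

$$K_t(y)=\Big\{\inf_{[s,t]}y:\ 0\le s\le t\Big\},\qquad\Gamma_\varepsilon(y,t)=\Gamma_\varepsilon(K_t(y)).$$

Let $\mathbf r(t)=(r_1,\dots,r_k)$ list the remaining services of the $k=d_n\mathcal H^n_t$ clients present at time $t$ in the queue driven by $Y^n$, oldest first. Then $K_t(Y^n)=\{J^n_t+r_1+\dots+r_i:0\le i\le k\}$, so

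$$\Gamma_\varepsilon(Y^n,t)=\sum_{i=1}^k(r_i\wedge\varepsilon).\tag{3.8}$$

The normalising constants are

$$m_n(\varepsilon)=\int_0^\infty(u\wedge\varepsilon)\bar\pi_n(u)\,du,\qquad m(\varepsilon)=\frac\beta2+\int_0^\infty(u\wedge\varepsilon)\bar\pi(u)\,du.$$

Apply (3.2) to $f(r)=r^{-2}\int_0^r(u\wedge\varepsilon)\,du$, with $f(0)=\frac12$. This gives the first limit below. The second holds because $\beta>0$ or $\int\bar\pi=\kappa\sigma_2(\mathbf c)=\infty$.

$$\lim_{n\to\infty}m_n(\varepsilon)=m(\varepsilon),\qquad\lim_{\varepsilon\to0}\varepsilon/m(\varepsilon)=0.\tag{3.9}$$

**Lemma 3.3.** *For $z>0$, $k\ge0$ and measurable $F\ge0$,*

$$\mathbf E\int_0^\infty\mathbf 1_{\{J^n_t\ge-z,\ d_n\mathcal H^n_t=k\}}F(\mathbf r(t))\,dt\ \le\ \frac z{d_n}\int F(r_1,\dots,r_k)\prod_{i=1}^k\frac{\bar\pi_n(r_i)\,dr_i}{d_n}.$$

**Proof.** Denote the left side by $\nu_k(F)$. When the queue is empty, $J^n$ decreases at speed $d_n$. This settles the case $k=0$.

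While client $j$ is being served, her remaining service runs from $x_j$ down to $0$ at speed $d_n$. During that time $J^n$ and the earlier entries of $\mathbf r$ keep the values they had when she arrived. Hence

$$\nu_{k+1}(F)=\sum_j\mathbf E\big[G_j(E^n_j-)\big],\qquad G_j(t)=\mathbf 1_{\{J^n_t\ge-z,\ d_n\mathcal H^n_t=k\}}\int_0^{x_j}F(\mathbf r(t),u)\,\frac{du}{d_n}.$$

The process $G_j$ is adapted, and $E_j^n$ has hazard rate $\kappa_nx_j$. By the compensation formula,

$$\mathbf E\big[G_j(E^n_j-)\big]=\kappa_nx_j\,\mathbf E\int_0^{E^n_j}G_j(t)\,dt\le\kappa_nx_j\,\mathbf E\int_0^\infty G_j(t)\,dt.$$

Since $\sum_j\kappa_nx_j\mathbf 1_{\{u<x_j\}}=\bar\pi_n(u)$, we get $\nu_{k+1}(F)\le\nu_k\big(\int F(\cdot,u)\bar\pi_n(u)\,du/d_n\big)$. The lemma follows by induction. ∎

**Lemma 3.4.** *Assume (C4\*). For every $T>0$,*

$$\lim_{\varepsilon\to0}\limsup_n\ \mathbf E\int_0^T1\wedge\Big|\mathcal H^n_t-\frac{\Gamma_\varepsilon(Y^n,t)}{m(\varepsilon)}\Big|\,dt=0.$$

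**Proof.** Write $m_n=m_n(\varepsilon)$. If $r$ has density $\bar\pi_n/e_n$, then $(r\wedge\varepsilon)/m_n$ has mean $1/e_n$ and variance at most $\varepsilon/(e_nm_n)$. Apply Lemma 3.3 to the square of the centred sum of $k$ such terms, and use (3.8). For $z,h>0$ we obtain

$$\mathbf E\int_0^\infty\mathbf 1_{\{J^n_t\ge-z,\ \mathcal H^n_t\le h\}}\Big(\frac{\Gamma_\varepsilon(Y^n,t)}{m_n}-\frac{d_n}{e_n}\mathcal H^n_t\Big)^2dt\ \le\ \frac z{d_n}\sum_{1\le k\le hd_n}\Big(\frac{e_n}{d_n}\Big)^k\frac{k\varepsilon}{e_nm_n}.$$

Here $(e_n/d_n)^k=(1-\alpha_n/d_n)^k\le e^{|\alpha_n|h}$. Moreover $e_n/d_n\to1$ and $m_n\to m(\varepsilon)$. By the Cauchy–Schwarz inequality, the $\limsup$ in the statement is therefore at most

$$\Big(Tzh^2e^{|\alpha|h}\frac\varepsilon{m(\varepsilon)}\Big)^{1/2}+T\limsup_n\mathbf P\Big(J^n_T<-z\ \text{ or }\ \sup_{[0,T]}\mathcal H^n>h\Big).$$

The first term vanishes as $\varepsilon\to0$, by (3.9). The second vanishes as $z,h\to\infty$, by Lemmas 3.1 and 3.2. ∎

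## 4 The truncated load in the continuous setting

**Lemma 4.1.** *If $y_n\to y$ in $\mathbf D$ and $y$ is continuous at $t$, then $\Gamma_\varepsilon(y_n,t)\to\Gamma_\varepsilon(y,t)$.*

**Proof.** There are increasing homeomorphisms $\lambda_n$ of $[0,t]$ with $\sup_{[0,t]}|y_n\circ\lambda_n-y|\to0$ [7, Theorem 16.2]. Since $K_t(y_n\circ\lambda_n)=K_t(y_n)$, the Hausdorff distance between $K_t(y_n)$ and $K_t(y)$ tends to $0$.

If $K$ and $K'$ are at Hausdorff distance less than $\eta$, then $K'+(0,\varepsilon)\subset K+(-\eta,\varepsilon+\eta)$. By (3.7),

$$\Gamma_\varepsilon(K')\le\Gamma_{\varepsilon+2\eta}(K)+2\eta\le(1+2\eta/\varepsilon)\,\Gamma_\varepsilon(K)+2\eta.$$

The same holds with $K$ and $K'$ exchanged, which proves the lemma. ∎

For $\alpha\ge0$ we use the following description of $H$, from [10, Sections 1.1 and 1.2]. Let $S$ be the running supremum of $X$. There is a local time $L$ of $S-X$ at $0$ with two properties.

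- For fixed $t$, $H_t$ is the value of $L_t$ computed on the reversed path $\widehat X_s=X_t-X_{(t-s)-}$, $0\le s\le t$. This path has the law of $X$ on $[0,t]$.
- The ladder height process $U=S\circ L^{-1}$ is a subordinator with drift $\beta/2$ and Lévy measure $\bar\pi(u)\,du$, killed at rate $\alpha$.

Also, $U$ and $S$ have the same closed range [4, Chapter VI].

**Lemma 4.2.** *For every $T>0$,*

$$\lim_{\varepsilon\to0}\ \mathbf E\int_0^T1\wedge\Big|\mathcal H_t-\frac{\Gamma_\varepsilon(Y,t)}{m(\varepsilon)}\Big|\,dt=0.$$

*In particular, $\mathcal H$ is a.s. a measurable function of $Y$.*

**Proof.** *Step 1: for fixed $t>0$, $\Gamma_\varepsilon(X,t)/m(\varepsilon)\to H_t$ in probability.*

Suppose first that $\alpha\ge0$. Up to closure, $X_t-K_t(X)$ is the range of the running supremum of $\widehat X$. So $(\Gamma_\varepsilon(X,t),H_t)$ has the law of $(\Gamma_\varepsilon(\{S_s:s\le t\}),L_t)$.

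The closure of $\{S_s:s\le t\}$ is the closure of $\{U_l:l<L_t\}$ together with the point $S_t$. By (3.7), its $\Gamma_\varepsilon$ is within $\varepsilon$ of $V_\varepsilon(L_t-)$, where

$$V_\varepsilon(l)=\frac\beta2\,l+\sum_{g\le l}(\Delta U_g\wedge\varepsilon)$$

is computed with the unkilled subordinator. The process $V_\varepsilon(l)/m(\varepsilon)-l$ is a martingale with variance at most $l\varepsilon/m(\varepsilon)$. By (3.9) and Doob's inequality it tends to $0$ locally uniformly in probability. This proves the claim.

If $\alpha<0$, pass to the locally equivalent law with exponent $\psi(\varrho+\cdot)$. This keeps $\beta$ and replaces $\pi(dr)$ by $e^{-\varrho r}\pi(dr)$. It changes $m(\varepsilon)$ by at most $\varepsilon\varrho\int r^2\pi(dr)=o(m(\varepsilon))$, so the claim holds in this case too.

*Step 2: if $\theta_t<\infty$, then $K_t(Y)=K_{\theta_t}(X)$.*

By (2.3), for $s\le t$ we have $\Lambda_{\theta_s}=s$ and $X_{\theta_s}=X^{\mathtt b}_s-A_s=Y_s$. For $u\le\theta_t$ we have $u\le\theta_{\Lambda_u}$, that is, $u-\Lambda_u\le\gamma_{A_{\Lambda_u}}$. Hence $X^{\mathtt r}_{u-\Lambda_u}\ge-A_{\Lambda_u}$, and so $X_u\ge Y_{\Lambda_u}$.

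Together these give $\inf_{[u,\theta_t]}X=\inf_{[\Lambda_u,t]}Y$ for all $u\le\theta_t$. Since $\Lambda$ maps $[0,\theta_t]$ onto $[0,t]$, the two sets coincide.

*Step 3.* Let $\Delta_\varepsilon$ be the integral in the statement. Since $\theta_t-\theta_s\ge t-s$ for $s\le t$, the image of Lebesgue measure under $\theta$ is at most Lebesgue measure. On $\{\theta_T<\infty\}$, Step 2 therefore gives

$$\Delta_\varepsilon\le\int_0^{\theta_T}1\wedge\Big|H_u-\frac{\Gamma_\varepsilon(X,u)}{m(\varepsilon)}\Big|\,du.$$

On that event the right side tends to $0$ in probability, by Step 1 and Fubini's theorem.

Now $\Delta_\varepsilon\le T$ is a function of $(Y,A)$, and $\mathbf P(\theta_T<\infty\mid Y,A)=e^{-\varrho A_T}>0$. Thus $\mathbf E[\Delta_\varepsilon e^{-\varrho A_T}]\to0$, and hence $\mathbf E[\Delta_\varepsilon]\to0$. The last assertion follows because $\mathcal H$ is continuous. ∎

## 5 Proof of Theorem 2.1

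By Lemma 3.1 and Skorokhod's representation theorem, we may assume that $Y^n\to Y$ a.s. in $\mathbf D$. The processes $\mathcal H^n$ and $\mathcal H$ are functions of $Y^n$ and $Y$, so they are defined on the same space. We prove convergence in probability on that space.

### 5.1 The height processes

Fix $T>0$. The path $Y$ has countably many jumps. So Lemma 4.1 gives, for each $\varepsilon$,

$$\mathbf E\int_0^{T+1}1\wedge\frac{|\Gamma_\varepsilon(Y^n,t)-\Gamma_\varepsilon(Y,t)|}{m(\varepsilon)}\,dt\xrightarrow[n\to\infty]{}0.$$

Combining this with Lemmas 3.4 and 4.2, we get

$$\mathbf E\int_0^{T+1}1\wedge|\mathcal H^n_t-\mathcal H_t|\,dt\xrightarrow[n\to\infty]{}0.\tag{5.1}$$

Fix $\eta,\delta\in(0,1)$, and call a time $s$ *good* if $|\mathcal H^n_s-\mathcal H_s|\le\eta$. Time $0$ is good. By (5.1), with probability tending to $1$ the times in $[0,T+1]$ that are not good have measure less than $\delta$.

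On that event, each $t\le T$ has good times $s_1\in[(t-\delta)_+,t]$ and $s_2\in[t,t+\delta]$. Writing $\omega_n^+=\omega_n^+(T+1,\delta)$, we have

$$\mathcal H_{s_2}-\eta-\omega^+_n\ \le\ \mathcal H^n_{s_2}-\omega^+_n\ \le\ \mathcal H^n_t\ \le\ \mathcal H^n_{s_1}+\omega^+_n\ \le\ \mathcal H_{s_1}+\eta+\omega^+_n.$$

Therefore

$$\sup_{[0,T]}|\mathcal H^n-\mathcal H|\ \le\ \eta+\omega^+_n+\sup\big\{|\mathcal H_t-\mathcal H_s|:\ s,t\le T+1,\ |t-s|\le\delta\big\}.$$

Let $n\to\infty$, then $\delta\to0$, then $\eta\to0$. By Lemma 3.2 and the continuity of $\mathcal H$, we obtain $\sup_{[0,T]}|\mathcal H^n-\mathcal H|\to0$ in probability.

### 5.2 The pinching times

Put $R^n=\kappa_n(Y^n-J^n)$ and $R^\infty=\kappa(Y-J)$. The reflection map is continuous, so $R^n\to R^\infty$ a.s. in $\mathbf D$.

Take one independent Poisson measure of unit intensity on $(0,\infty)^2$. For $n\le\infty$, keep the atoms $(t,z)$ with $z<R^n_t$, and attach to each of them the time

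$$s^n(t,z)=\inf\Big\{s\le t:\ \inf_{[s,t]}R^n>z\Big\}.$$

Listed by increasing $t$, the pairs $(s^n(t,z),t)$ have the conditional law of $\Pi^n$, or of $\Pi$ when $n=\infty$.

Let $t$ be a continuity point of $R^\infty$. The nondecreasing functions $s\mapsto\inf_{[s,t]}R^n$ converge to $s\mapsto\inf_{[s,t]}R^\infty$ at every continuity point $s\le t$ of $R^\infty$. Hence their inverses converge, that is, $s^n(t,z)\to s^\infty(t,z)$, for all but countably many $z<R^\infty_t$. Also $\mathbf 1_{\{z<R^n_t\}}\to\mathbf 1_{\{z<R^\infty_t\}}$ whenever $z\ne R^\infty_t$. The exceptional pairs $(t,z)$ form a Lebesgue-null set, so a.s. no atom is exceptional.

For each $T$, only finitely many atoms satisfy $t\le T$ and $z\le\sup_{n\le\infty}\sup_{[0,T]}R^n$. So for large $n$, the atoms kept up to time $T$ are the same for $n$ and for $\infty$, and their attached times converge. The sequence $\Pi$ is infinite by Lemma A.1. Thus every coordinate of $\Pi^n$ converges a.s. to that of $\Pi$. This completes the proof of Theorem 2.1. ∎

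## 6 Proof of Proposition 2.2

### 6.1 Proof of (i)

We have $v_n(0)=a_n$. Conditioning on the type of the root gives

$$v_n(k+1)=\frac1{d_n}\int\big(1-e^{-rv_n(k)}\big)\pi_n(dr)=v_n(k)-\frac{\psi_n(v_n(k))}{d_n}.$$

If $\psi_n(y)>0$, then the convex function $\psi_n$ increases on $[y,\infty)$. While $v_n$ stays above $y$, each step of the recursion covers at least $1/d_n$ of the measure $d\lambda/\psi_n(\lambda)$. Hence

$$v_n(k)\ge y\quad\Longrightarrow\quad\frac k{d_n}\le\int_y^{a_n}\frac{d\lambda}{\psi_n(\lambda)}.\tag{6.1}$$

By (3.2) and (C1), $\psi_n\to\psi$. Given $\delta$, choose $y>\varrho$ such that the $\limsup$ of the integral in (6.1) is less than $\delta$. Then $v_n(\lfloor\delta d_n\rfloor)<y$ for large $n$, and (3.3) gives (C4\*). ∎

### 6.2 Proof of (ii)

Take $a_n=2^n$ and $b_n=2na_n$, so that $d_n=2n$. Let $\mathtt w_n$ consist of $n^3$ weights equal to $a_n/n$ and $4na_n^2$ weights equal to $\frac12$. Then

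$$\sigma_1(\mathtt w_n)=2na_n^2+n^2a_n,\qquad\sigma_2(\mathtt w_n)=2na_n^2,\qquad\sigma_3(\mathtt w_n)=a_n^3+\tfrac12na_n^2.$$

So (2.2) and (C1)–(C3) hold with $\alpha=\beta_0=0$, $\beta=\kappa=1$ and $\mathbf c=0$. Here $\psi(\lambda)=\lambda^2/2$, which satisfies (2.1).

*Condition (C4) holds.* Since $\alpha_n\ge0$,

$$\psi_n(\lambda)\ge\kappa_nn^2\big(e^{-\lambda/n}-1+\lambda/n\big)\ge\tfrac13\kappa_n\min(\lambda^2,n\lambda).$$

Thus $\int_1^{a_n}d\lambda/\psi_n(\lambda)\le3(1+\log2)/\kappa_n<6$ for large $n$. By (6.1), $v_n(6d_n)<1$, so (C4) holds with $\delta=6$.

*The heights do not converge.* We use the unscaled time of (1.1). Any $a_n$ clients carry at most half of the total weight. So the first $a_n$ gaps between arrivals are dominated by i.i.d. exponential variables of rate $\frac12$. In particular, with probability tending to $1$, the $a_n$-th arrival occurs before time $3a_n$.

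Each dominating variable is less than $\frac12$ with probability $1-e^{-1/4}>\frac15$. Split these variables into disjoint blocks of length $\lfloor n/3\rfloor$. Since $2^n5^{-n/3}/n\to\infty$, with probability tending to $1$ some block contains only gaps shorter than $\frac12$. Every client needs at least $\frac12$ unit of service, so nobody leaves during such a block. Therefore

$$\mathbf P\Big(\sup_{t\le3/(2n)}\mathcal H^n_t\ge\frac{\lfloor n/3\rfloor}{2n}\Big)\longrightarrow1.$$

This rules out convergence to a continuous process started from $0$. ∎

### 6.3 Proof of (iii)

Suppose that (C4\*) fails. By (3.3) there is a $\delta>0$ such that $v_n(N)\to\infty$ along a subsequence, where $N=\lfloor\delta d_n\rfloor$. We work along this subsequence. Fix $\eta\in(0,1)$. Constants $C$ do not depend on $n$ or $\eta$.

Let $\tau$ be the first time at which the Markovian queue holds $N+1$ clients. For $z>0$,

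$$\mathbf P(\tau>\eta)\le e^{-zv_n(N)}+\mathbf P\Big(\inf_{[0,\eta]}X^n>-z\Big).$$

Since $\psi_n\to\psi$, the Lévy processes $X^n$ converge weakly to $X$. Also $\inf_{[0,\eta]}X<0$ a.s. Letting $n\to\infty$ and then $z\to0$ gives $\mathbf P(\tau\le\eta)\to1$.

We next show that the clients present at time $\tau$ are unlikely to repeat an earlier type. Fix $1\le i\le N$. A client has *rank* $i$ if she finds $i-1$ clients on arrival. She is *marked* if the queue reaches length $N+1$ before she leaves. Given the past and her type $j$, this has probability $f(x_j)$, where $f(x)=1-e^{-xv_n(N-i)}$. Put

$$\lambda=\sum_j\kappa_nx_jf(x_j),\qquad p_j=\frac{\kappa_nx_jf(x_j)}\lambda,\qquad\rho=\sum_jp_j\mathbf 1_{\{E^n_j\le\eta\}}.$$

Let $\mathcal L$ be $\lambda$ times the time spent with exactly $i-1$ clients before $\tau$. At most one marked client of rank $i$ arrives before $\tau$. By compensation, the part of $\mathcal L$ accumulated after any given time has conditional mean at most $1$. Hence $\mathbf E[\mathcal L^2]\le2$.

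By compensation again, $\mathbf E[\mathcal L\rho]$ bounds the probability that $\tau\le\eta$ and that the client of rank $i$ present at time $\tau$ is not the first of her type.

The function $f(x)/x$ is nonincreasing. Chebyshev's association inequality with weights $x_j^2$ gives the first bound below, and the second follows from the same monotonicity:

$$\sum_jp_jx_j\le\frac{\sum_jx_j^3}{\sum_jx_j^2}\le\frac C{d_n},\qquad\max_jp_j=p_1\le\frac{x_1^2}{\sum_jx_j^2}\le\frac C{d_n}.$$

Thus $\mathbf E\rho\le C\eta/d_n$ and $\operatorname{var}\rho\le p_1\mathbf E\rho\le C\eta/d_n^2$. By the Cauchy–Schwarz inequality, $\mathbf E[\mathcal L\rho]\le C\sqrt\eta/d_n$.

Now sum over $i\le N$. With probability at least $1-C\delta\sqrt\eta-o(1)$, we have $\tau\le\eta$ and each of the $N$ oldest clients present at time $\tau$ is the first of her type.

Finally we use, here only, the discrete embedding of [8, Proposition 2.2 and Lemma 2.3]. Delete from the Markovian queue every client whose type is that of an earlier undeleted client, together with her descendants. Cut out the time spent serving deleted clients. What remains is a copy of the queue driven by $Y^n$, or an initial segment of it.

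On the event above, the $N$ clients are not deleted, and cutting out time only makes them arrive earlier. Hence

$$\liminf_n\mathbf P\Big(\sup_{[0,\eta]}\mathcal H^n\ge\delta/2\Big)\ge1-C\delta\sqrt\eta.$$

As $\eta$ is arbitrary, $\mathcal H^n$ cannot converge to a continuous process started from $0$. ∎

## A The number of pinching times

The indexing of $\Pi$ by all $p\ge1$ in [9] presupposes the following fact, which we prove for completeness.

**Lemma A.1.** *Almost surely $\int_0^\infty(Y_t-J_t)\,dt=\infty$. Hence $\Pi$ is infinite.*

**Proof.** Let $R=Y-J$. The quadratic variation $[Y]_t=\beta t+\sum_jc_j^2\mathbf 1_{\{E_j\le t\}}$ tends to $\infty$, and its compensator has density at most $\beta+\kappa\sigma_3(\mathbf c)$. The decomposition used in Lemma 3.1 gives

$$Y_t=M_t-\int_0^t(\alpha+\kappa[Y]_s)\,ds,$$

where $M$ is a square-integrable martingale with $[M]=[Y]$.

Apply Itô's formula to $g(R)$, with $g(r)=e^{-r}-1+r$. We have $0\le g'(r)\le r\wedge1$, and $g'(R)\,dJ=0$. For $0\le c\le c_1$,

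$$g(r+c)-g(r)-cg'(r)=e^{-r}g(c)\ge\tfrac12e^{-c_1}e^{-r}c^2.$$

Using $g''(r)=e^{-r}\ge1-r$, we get

$$g(R_t)\ \ge\ \int_0^tg'(R_{s-})\,dM_s-\int_0^tR_s\big(|\alpha|+\kappa[Y]_s\big)\,ds+\tfrac12e^{-c_1}\Big([Y]_t-\int_0^tR_{s-}\,d[Y]_s\Big).$$

Consider the event $\{\int_0^\infty R_s\,ds<\infty\}$. On it, the stochastic integral converges, because its bracket is finite. The last integral converges, because its compensator is finite. The second integral is $o([Y]_t)$, by dominated convergence. So $g(R_t)\to\infty$ a.s. on this event, which is incompatible with the integrability of $R$. The event is therefore null. ∎
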